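\documentclass[12pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bn}{\boldsymbol{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Critical points on triangles: a short proof]{A short proof of the uniqueness of critical points of second Neumann eigenfunctions on triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Gui and Yao [Invent. Math., 2026] determined the critical points, the global extrema and the ends of the nodal line of the second Neumann eigenfunction of every non-equilateral triangle. We give a short, self-contained proof of their theorem in full. The main tool is a maximum principle for the gradient, obtained by projecting the gradient onto a convex cone and inserting the result into Rohleder's variational principle. It shows that an eigenfunction which is monotone along a single side has at most one non-vertex critical point. The rest of the proof consists of two reflections, one affine change of variables and connectedness. Neither the moving plane method nor the ordering of the mixed eigenvalues of a triangle is needed.
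\end{abstract}

\keywords{Hot spots; Neumann eigenfunctions; Triangles; Monotonicity; Variational principle; Continuity method}
\subjclass[2020]{Primary 35P05; Secondary 35B38, 35B50, 35J05}

\maketitle

\section{Introduction}

On a bounded Lipschitz domain $\Omega\subset\R^2$, the Neumann problem
\[
\Delta u+\mu u=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega
\]
has eigenvalues $0=\mu_1<\mu_2\le\mu_3\le\cdots$. Rauch's hot spots conjecture \cite{Rau75} predicts that the eigenfunctions of $\mu_2$ have their extrema only on $\partial\Omega$. It can fail when $\Omega$ has holes \cite{BW99}. It holds for obtuse triangles \cite{BB99}, for lip domains \cite{AB04,Roh21} and for convex domains with two axes of symmetry \cite{JN00}.

Acute triangles were the subject of the Polymath7 project \cite{Pol12}. Isosceles triangles were treated in \cite{LS10,Miy13}. Siudeja \cite{Siu15} settled the acute triangles having an angle at most $\pi/6$, and proved that $\mu_2$ is simple for non-equilateral triangles. Judge and Mondal \cite{JM20,JM22} then excluded interior critical points in all triangles. Recent preprints exclude them in smooth simply connected domains \cite{OAI26} and in Jordan domains with convex corners \cite{PGPR26}. Those preprints also start from Rohleder's principle, but their theorems do not locate the critical points or the extrema along the boundary. We do not use any of these theorems.

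\subsection{The second Neumann eigenfunction in triangles}

An isosceles triangle is \emph{subequilateral} or \emph{superequilateral} according as its apex angle is smaller or larger than $\pi/3$. A \emph{non-vertex critical point} of an eigenfunction $u$ of a triangle $T$ is a zero of $\nabla u$ in $\overline T$ other than a vertex. We give a new proof of the following result \cite[Theorem 1.2]{CGY26}.

\begin{thm}[Chen, Gui and Yao]\label{main}
Let $T$ be a non-equilateral triangle and $u$ a second Neumann eigenfunction of $T$.
\begin{enumerate}[label=\rm(\arabic*)]
\item There is at most one non-vertex critical point. If there is one, it is a nondegenerate saddle in the interior of the shortest side.
\item There is one exactly when $T$ is acute and not superequilateral.
\item If $T$ is superequilateral, then $u$ is odd about the axis of $T$ and vanishes at the apex. Otherwise $u$ vanishes at no vertex, and its nodal line is an arc joining interior points of the two longest sides.
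\item The points where $u$ attains a global extremum are exactly the endpoints of the longest side.
\item The derivative of $u$ in the direction normal to the shortest side has no zero in $T$.
\item The eigenvalue $\mu_2(T)$ is simple.
\end{enumerate}
\end{thm}

When two sides tie for longest in (4), or for shortest in (5), the statement refers to both.

\begin{rmk}
The only earlier proof of the whole theorem known to us is that of \cite{CGY26}, and we owe several ideas to it: the maximum principle for rotational derivatives (its Lemma 3.1), the nodal analysis of the sum of $u$ and its reflection in an angle bisector (its Theorem 5.1), and the comparison of $u$ with its reflection in a perpendicular bisector (its Section 7). Deforming the domain is the method of \cite{JN00,JM20}, and \cite{JM20} already deforms through multiple eigenvalues.

The simplification comes from three places. First, Lemmas \ref{cone} and \ref{key} replace the classification of nodal curves and the eigenvalue comparison in \cite[Lemma 3.5 and Theorem 3.8]{CGY26}. They do not require knowing which side is shortest, so the deformation has no exceptional cases. Second, the inequality of Lemma \ref{half} gets a short geometric proof. In \cite[Theorem 4.7]{CGY26} it rests on Siudeja's conjectured ordering of mixed eigenvalues \cite{Siu16}, an isoperimetric inequality in cones, and a long computation. (That ordering is a separate result of \cite{CGY26}, which we neither use nor reprove.) Third, one Green identity replaces the moving planes.
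\end{rmk}

\subsection{Sketch of the proof of Theorem \ref{main}}

By Rohleder's principle, $\nabla u$ minimizes a quadratic form over the vector fields tangent to $\partial T$. Let $K$ be the cone spanned by the two sides at an acute vertex. Projection onto $K$ preserves tangency along both of these sides. Hence the projection of $\nabla u$, restricted to a suitable neighborhood of the vertex, is again a minimizer, and must vanish by analyticity. If $u$ is monotone along one side, this leaves room for only one non-vertex critical point. It also shows that monotonicity along some side is stable under perturbation, so this property holds for all second eigenfunctions of all triangles.

What remains is to compare the values of $u$ at the three vertices. Reflection in an angle bisector shows that $u$ can vanish at a vertex only if the two sides there are equal. This gives simplicity and, by continuity, the signs at the vertices. Reflection in the perpendicular bisector of the shortest side orders the two values of equal sign.

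\subsection{Outline of the paper}

Section \ref{S2} collects classical facts and proves the maximum principle for the gradient. Section \ref{S3} describes the eigenfunctions that are monotone along a side, and Section \ref{S4} shows that there are no others. Section \ref{S5} contains two lemmas on mixed eigenvalues. The nodal line is treated in Section \ref{S6} and the extrema in Section \ref{S7}.

\subsection{Notation and terminology}

Throughout, $T$ is an open triangle, $\mu=\mu_2(T)$, and $u\not\equiv0$ is a real eigenfunction for $\mu$. It is \emph{normalized} if $\|u\|_{L^2}=1$. A \emph{solution} is a solution of $\Delta v+\mu v=0$. The vertices $z_1,z_2,z_3$ are in counterclockwise order; when relabeling them we reflect the plane if necessary. The angle at $z_i$ is $\alpha_i$, and the opposite side has length $\ell_i$. Closed and open segments are written $[x,y]$ and $(x,y)$. The unit vectors from $z_1$ towards $z_2$ and $z_3$ are $\ba$ and $\bb$. The outer unit normal is $\nu$, and the counterclockwise unit tangent is $\tau$. For a triangle $D$ with a side $e$, put
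\[
q_D(\varphi)=\int_D\big(|\nabla\varphi|^2-\mu\varphi^2\big),
\]
and let $\lambda(D,e)$ be the first eigenvalue of $D$ with the Dirichlet condition on $e$ and the Neumann condition elsewhere. Thus $\lambda(D,e)>\mu$ means that $q_D(\varphi)>0$ for all nonzero $\varphi\in H^1(D)$ vanishing on $e$.

\section{Preliminaries}\label{S2}

\subsection{Basic properties of eigenfunctions}

Even reflection extends $u$ analytically across each open side. At a vertex $z$ of angle $\alpha$, separation of variables in polar coordinates gives (see \cite[Section 4]{JM20})
\begin{equation}\label{bessel}
u=\sum_{n\ge0}c_nJ_{n\kappa}(\sqrt\mu\,r)\cos n\kappa\theta,\qquad \kappa=\pi/\alpha>1,\quad c_0=u(z).
\end{equation}
Hence $u\in H^2(T)\cap C^1(\overline T)$ and $\nabla u(z)=0$. For small $r$, the mean of $u$ over the arc of radius $r$ is $u(z)J_0(\sqrt\mu\,r)$, and
\begin{equation}\label{radial}
\partial_ru=-\tfrac{\mu}{2}\,u(z)\,r+O(r^3+r^{\kappa-1}).
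\end{equation}
This estimate is uniform for normalized eigenfunctions of a compact family of triangles. Indeed, fix a small $R$. The numbers $c_nJ_{n\kappa}(\sqrt\mu R)$ are Fourier coefficients of $u$ on the arc $r=R$, so they are uniformly bounded by the trace theorem. By the power series of $J_{n\kappa}$, the radial derivative of the $n$th term is then at most $Cn(r/R)^{n\kappa-1}$ in modulus, for $n\ge1$ and $r\le R/2$.

\begin{lma}\label{vertex}
Let $z$ be a vertex.
\begin{enumerate}[label=\rm(\roman*)]
\item If $u$ has a local maximum at $z$, then $u(z)>0$.
\item If the angle at $z$ is acute and $u(z)\ne0$, then $u(z)\partial_ru<0$ for small $r>0$.
\end{enumerate}
\end{lma}

\begin{proof}
If $u(z)\le0$, the means of $u$ over small arcs are at least $u(z)$. At a local maximum this would make $u$ constant near $z$, which is impossible. Part (ii) follows from \eqref{radial}, since $\kappa>2$.
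\end{proof}

Suppose that the vertices of triangles $T_j$ tend to those of $T$, and let $A_j:T\to T_j$ be the corresponding affine maps. We write $u_j\to u$ if $u_j\circ A_j$ converges to $u$ at the vertices, and in $C^1$ on compact subsets of $\overline T$ containing no vertex.

\begin{lma}\label{compact}
We have $\mu_2(T_j)\to\mu$. Any sequence of normalized second eigenfunctions $u_j$ of $T_j$ has a subsequence converging to a normalized second eigenfunction of $T$.
\end{lma}

\begin{proof}
Composition with $A_j$ changes Rayleigh quotients by factors tending uniformly to $1$, so the eigenvalues converge. A subsequence of $u_j\circ A_j$ converges weakly in $H^1$ and strongly in $L^2$, and the limit is a normalized second eigenfunction. Reflection and interior estimates give $C^1$ convergence away from the vertices. The formula for the means over arcs then gives convergence at the vertices.
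\end{proof}

For the same reason $\lambda(D,e)$ depends continuously on $D$.

\subsection{Eigenvalue inequalities and the maximum principle}

We quote three classical results. Courant's theorem says that $\{u>0\}$ and $\{u<0\}$ are connected. P\'olya's inequality \cite{Pol52} says that $\mu$ is smaller than the first Dirichlet eigenvalue $\lambda_1$ of $T$. Cheng's bound for convex planar domains (\cite{Che75}, \cite[Corollary 2.1]{BB99}) says that
\begin{equation}\label{cheng}
\mu\le 4j_0^2/(\diam T)^2,
\end{equation}
where $j_0\approx2.405$ is the first positive zero of $J_0$.

Let $v\in H^1(T)\cap C(\overline T)$ be a solution with $v\ge0$ on $\partial T$. Testing with its negative part and using $\mu<\lambda_1$ gives $v\ge0$. Hence $v>0$ in $T$ or $v\equiv0$. This \emph{maximum principle} applies to the directional derivatives of $u$, and to the counterclockwise rotational derivatives
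\[
R_pu=(x_1-p_1)\partial_2u-(x_2-p_2)\partial_1u,\qquad p\in\overline T.
\]
On any side, the Neumann condition gives $R_pu=d\,\partial_\tau u$, where $d$ is the distance from $p$ to the line of that side. In particular, $u$ is not constant on any side: otherwise $R_zu\equiv0$ for the opposite vertex $z$, and $u$ would be constant on an open set. Consequently
\begin{equation}\label{rot}
u\text{ nondecreasing from $z_2$ to $z_3$ along }[z_2,z_3]\quad\Longrightarrow\quad R_{z_1}u>0\text{ in }T.
\end{equation}

We also use a standard truncation fact. Let $D$ be a triangle, $f\in H^1(D)\cap C(\overline D)$, and $\omega\subset D$ an open set with $f=0$ on $\partial\omega\cap D$. Then $\one_\omega f$ belongs to $H^1(D)\cap C(\overline D)$ and has gradient $\one_\omega\nabla f$.

\subsection{A maximum principle for the gradient}

Call $Y\in H^1(T;\R^2)$ \emph{tangent} if $Y\cdot\nu=0$ on $\partial T$, and put
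\[
Q(Y,Z)=\int_T\big(\nabla Y:\nabla Z-\mu\,Y\cdot Z\big).
\]
The next lemma is Rohleder's \cite[Theorem 1.1]{Roh21}. We include a proof for completeness.

\begin{lma}\label{roh}
$Q(Y,Y)\ge0$ for every tangent field $Y$, and $Q(\nabla u,\nabla u)=0$.
\end{lma}

\begin{proof}
Pointwise, $(\dv Y)^2+(\curl Y)^2-|\nabla Y|^2=2\det\nabla Y$. For a smooth tangent field,
\[
2\int_T\det\nabla Y=\int_{\partial T}(Y_1\,dY_2-Y_2\,dY_1)=0,
\]
because $Y$ is parallel to a fixed vector on each side. Smooth tangent fields are dense among tangent fields. To see this, truncate $|Y|$, cut off logarithmically at the vertices, and mollify locally, extending the tangential component evenly and the normal component oddly across each side. So every tangent field satisfies
\[
\|\nabla Y\|^2=\|\dv Y\|^2+\|\curl Y\|^2,
\]
with $L^2$ norms. For $Y=\nabla u$ the right side is $\mu^2\|u\|^2=\mu\|\nabla u\|^2$.

In general, take the orthogonal Helmholtz decomposition $Y=\nabla f+\nabla^\perp g$, with $f\in H^1(T)$ of mean zero and $g\in H^1_0(T)$. Then
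\[
\|\nabla f\|^2=-\int_Tf\dv Y\le\mu^{-1/2}\|\nabla f\|\,\|\dv Y\|,
\]
and likewise $\|\nabla g\|\le\lambda_1^{-1/2}\|\curl Y\|$. Since $\lambda_1>\mu$, we get $\mu\|Y\|^2\le\|\nabla Y\|^2$.
\end{proof}

\begin{lma}\label{cone}
Let $K\subset\R^2$ be a closed ray, or a closed sector of opening less than $\pi$, with vertex at the origin. Let $\Pi$ be the nearest-point projection onto $K$. Let $\omega\subset T$ be open, and suppose that $\Pi\nabla u$ vanishes on $\partial\omega\cap T$ and is tangent to $\partial T$ along $\partial\omega\cap\partial T$. Then both components of $Z=\one_\omega\Pi\nabla u$ are solutions in $T$. In particular, if $\omega$ is not dense in $T$, then $\Pi\nabla u=0$ in $\omega$.
\end{lma}

\begin{proof}
Since $\Pi$ is Lipschitz, $Z$ is a tangent $H^1$ field. The plane is a finite union of sectors, on each of which $\Pi$ agrees with a linear orthogonal projection $P$. On the part of $\omega$ where $\nabla u$ lies in such a sector, $Z=P\nabla u$ and $\partial_iZ=P\partial_i\nabla u$ almost everywhere. Hence $|Z|^2=Z\cdot\nabla u$ and $|\nabla Z|^2=\nabla Z:\nabla(\nabla u)$ almost everywhere in $T$. That is, $Q(Z,Z)=Q(\nabla u,Z)$.

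A null vector of a nonnegative quadratic form is orthogonal to every vector. By Lemma \ref{roh}, it follows first that $Q(Z,Z)=Q(\nabla u,Z)=0$, and then that $Q(Z,Y)=0$ for all tangent $Y$. So $\Delta Z+\mu Z=0$, and $Z$ is analytic in $T$. If $\omega$ is not dense, $Z$ vanishes on an open set, hence everywhere.
\end{proof}

For a ray, the lemma expresses the inequality between Neumann and mixed eigenvalues used in \cite{Siu15,LR17,CGY26}. For a quadrant and $\omega=T$, it is Rohleder's argument for lip domains. The new case is that of an acute sector.

\section{Properties of monotone eigenfunctions}\label{S3}

\subsection{Non-acute triangles}

These are covered by \cite{AB04,Roh21}, and we follow the second paper.

\begin{lma}\label{obtuse}
If $\alpha_1\ge\pi/2$, then $u$ has no non-vertex critical point and, up to sign, $u(z_2)<u(z_1)<u(z_3)$.
\end{lma}

\begin{proof}
Choose axes so that $z_1-z_2$ and $z_3-z_1$ lie in the closed first quadrant $K$. Their sum $z_3-z_2$ lies in the open quadrant. On $\partial T$ we have $\nabla u\in K\cup(-K)$, so $\Pi\nabla u$ is $\nabla u$ or $0$, and is tangent. By Lemma \ref{cone} with $\omega=T$, the positive parts of $\partial_1u$ and $\partial_2u$ are solutions. Each is therefore positive in $T$ or identically zero. After a change of sign, $\nabla u$ is a positive multiple of $z_3-z_2$ somewhere on $[z_2,z_3]$. Hence $\partial_1u>0$ and $\partial_2u>0$ in $T$.

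Let $\xi$ be one of the three vectors above. Then $\partial_\xi u>0$ in $T$, and $\partial_\xi u$ has zero normal derivative on the open side parallel to $\xi$. By Hopf's lemma it is positive on that open side.
\end{proof}

\subsection{The number of non-vertex critical points}

\begin{lma}\label{key}
Let $T$ be acute and let $u$ be monotone along $[z_2,z_3]$. Then $u$ has no critical point in $T$, and at most one in $(z_1,z_2)\cup(z_1,z_3)$. At such a point $p$,
\[
u(z_1)\,\partial_\tau^2u(p)>0.
\]
\end{lma}

\begin{proof}
We may assume that $u$ is nondecreasing from $z_2$ to $z_3$. By \eqref{rot}, $R_{z_1}u>0$ in $T$, so $T$ contains no critical point. In polar coordinates at $z_1$, with $\theta$ measured from $\ba$,
\[
\sin\alpha_1\,R_{z_1}u=r\big(\cos\theta\;\partial_{\bb}u-\cos(\alpha_1-\theta)\;\partial_{\ba}u\big).
\]
Both cosines are positive. Therefore, at every point of $T$,
\begin{equation}\label{imply}
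\partial_{\bb}u<0\quad\Longrightarrow\quad\partial_{\ba}u<0.
\end{equation}

Let $p\in(z_1,z_3)$ be a critical point, and put $v=\partial_{\bb}u$. This is a nonzero solution which is even across $(z_1,z_3)$ and vanishes at $p$. Its leading Taylor term at $p$ is harmonic and even, so
\[
v=c\rho^n\cos n\phi+O(\rho^{n+1}),\qquad c\ne0,\quad n\ge1.
\]
Here $(\rho,\phi)$ are polar coordinates at $p$, with $\phi\in[0,\pi]$ measured from the direction of $z_1$. In particular $v$ changes sign in $T$. Fix any $\phi_0\in(0,\pi)$ with $c\cos n\phi_0<0$. Let $\omega$ be the component of $\{v<0\}$ in $T$ containing an initial segment of the ray $\phi=\phi_0$. It is not dense in $T$.

\textbf{Step 1}. \emph{The set $\omega$ reaches $(z_1,z_2)$.} Let $K$ be the ray spanned by $-\bb$, so that $\Pi\nabla u=\min(v,0)\,\bb$. This field vanishes on $\partial\omega\cap T$ and is tangent along $[z_1,z_3]$. It vanishes on $[z_2,z_3]$, because there $\nabla u$ is a nonnegative multiple of $z_3-z_2$ and $\alpha_3$ is acute. It does not vanish in $\omega$. By Lemma \ref{cone}, there must be a point $p'\in\partial\omega\cap(z_1,z_2)$ with $v(p')<0$. So there is a simple arc $\gamma$ from $p$ to $p'$ which starts along the ray $\phi=\phi_0$ and, apart from its ends, lies in $\omega$. Let $\omega'$ be the component of $T\setminus\gamma$ adjacent to $z_1$; see Figure \ref{fig}.

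\textbf{Step 2}. \emph{In $\omega'$ we have $\partial_{\ba}u\le0$ and $\partial_{\bb}u\le0$.} Now let $K$ be the sector spanned by $\ba$ and $\bb$. Then $\Pi\xi=0$ if and only if $\xi\cdot\ba\le0$ and $\xi\cdot\bb\le0$. By \eqref{imply}, $\Pi\nabla u=0$ on $\gamma$. Since $\ba\cdot\bb>0$, we have $\Pi(t\ba)=\max(t,0)\ba$ and $\Pi(t\bb)=\max(t,0)\bb$. So $\Pi\nabla u$ is tangent along both sides at $z_1$. Lemma \ref{cone} gives $\Pi\nabla u=0$ in $\omega'$.

\textbf{Step 3}. \emph{Conclusion.} By Step 2, $u$ has a local maximum at $z_1$, so $u(z_1)>0$ by Lemma \ref{vertex}. The rays from $p$ with $0<\phi<\phi_0$ start in $\omega'$, so $c\cos n\phi\le0$ on $(0,\phi_0)$. This holds for every $\phi_0$ with $c\cos n\phi_0<0$, which forces $n=1$ and $c<0$. Thus $\partial_\tau^2u(p)=-c>0$.

Exchanging $z_2$ with $z_3$ and $u$ with $-u$ shows that a critical point $p\in(z_1,z_2)$ gives $u(z_1)<0$ and $\partial_\tau^2u(p)<0$. So only one of the two open sides can contain critical points. Along that side they are all strict local minima or all strict local maxima, and hence there is at most one.
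\end{proof}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!20] (0,0)--(0.36,1.6)..controls(1.1,1.5)and(1.5,0.8)..(1.5,0)--cycle;
\draw (0,0)node[left]{$z_1$}--(3,0)node[right]{$z_2$}--(0.9,4)node[left]{$z_3$}--cycle;
\draw[thick] (0.36,1.6)node[left]{$p$}..controls(1.1,1.5)and(1.5,0.8)..(1.5,0)node[below]{$p'$};
\node at (0.7,0.6){$\omega'$};\node at (1.45,1.3){$\gamma$};
\begin{scope}[xshift=6cm]
\fill[gray!20] (0,0)--(3,0)--(2.113,1.69)--cycle;
\draw (0,0)node[left]{$z_1$}--(3,0)node[right]{$z_2$}--(0.9,4)node[left]{$z_3$}--cycle;
\draw (0,0)--(2.113,1.69)node[right]{$z_4$}--(0.659,2.927)node[left]{$z_5$};
\draw[dashed] (2.113,1.69)--(2.113,0)node[below]{$F$};
\node at (1.5,0.5){$D_1$};\node at (2.47,0.3){$D_2$};
\end{scope}
\end{tikzpicture}
\caption{Left: the proof of Lemma \ref{key}. Right: the triangle $T_-$ (shaded) of Lemma \ref{half} and Theorem \ref{zero}.}\label{fig}
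\end{figure}

\begin{thm}\label{structure}
Suppose that $u$ is monotone along some side of $T$. Then its global extrema are attained only at vertices. After relabeling the vertices and changing the sign of $u$ if necessary, the following hold:
\begin{itemize}
\item $\alpha_2$ and $\alpha_3$ are acute, and $u(z_2)<0<u(z_3)$;
\item along $(z_1,z_3)$ and $(z_2,z_3)$, the derivative of $u$ towards $z_3$ is positive;
\item $\partial_{\bn}u>0$ in $T$, where $\bn$ is the inner unit normal of $[z_1,z_2]$.
\end{itemize}
Moreover, one of two alternatives holds.
\begin{enumerate}[label=\rm(\Roman*)]
\item There is no non-vertex critical point, and $u(z_2)<u(z_1)<u(z_3)$. If $T$ is acute, then $u(z_1)=0$.
\item $T$ is acute, $u(z_1)<0$, and there is exactly one non-vertex critical point. It lies in $(z_1,z_2)$ and is a nondegenerate saddle.
\end{enumerate}
\end{thm}

\begin{proof}
For non-acute $T$, Lemma \ref{obtuse} gives (I). Let $T$ be acute, and let $u$ be monotone along the side $e$. By Lemma \ref{key}, a second side has no critical point in its interior, so $u$ is monotone along it as well. Applied to this second side, the lemma shows that $\partial_\tau^2u\ne0$ at any critical point in the interior of $e$. Monotonicity along $e$ rules out such a point. Hence there is at most one non-vertex critical point in $\overline T$.

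If there is none, $u$ is strictly monotone along each side. Label the vertices so that $u(z_2)<u(z_1)<u(z_3)$. Lemma \ref{vertex}(ii) then gives $u(z_1)=0$.

If there is one, call it $p$ and label the vertices so that $p\in(z_1,z_2)$. Lemma \ref{key}, applied to each of the other two sides, shows that $u(z_1)$, $u(z_2)$ and $\partial_\tau^2u(p)$ are nonzero and of the same sign. We take them negative. By Lemma \ref{vertex}(ii), $u$ increases along those two sides from $z_1$ and $z_2$ to $z_3$.

In every case $\partial_{\bn}u\ge0$ on $\partial T$, and it is not identically zero. So $\partial_{\bn}u>0$ in $T$. If $p$ exists, Hopf's lemma gives $\partial_{\bn}^2u(p)>0$, while $\partial_\tau\partial_{\bn}u(p)=0$, so $p$ is a nondegenerate saddle. By the Neumann condition, a global extremum away from the vertices would be a critical point, and it could not be a saddle. Thus the extrema are at vertices. Since $u$ has mean zero, it follows that $u(z_2)<0<u(z_3)$.
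\end{proof}

\section{Proof of uniqueness of the critical point}\label{S4}

\begin{thm}\label{all}
Every second Neumann eigenfunction of every triangle is monotone along some side, and hence satisfies the conclusions of Theorem \ref{structure}.
\end{thm}

\begin{proof}
Call a normalized second eigenfunction \emph{good} if it is monotone along some side. Suppose that $u_j\to u$ as in Lemma \ref{compact}. If infinitely many $u_j$ are good, then clearly so is $u$.

Conversely, let $u$ be good, and label the vertices as in Theorem \ref{structure}. The angles at $z_2$ and $z_3$ are acute, and $u(z_2)<0<u(z_3)$. By the uniform estimate \eqref{radial}, for large $j$ the function $u_j$ increases along the side of $T_j$ corresponding to $[z_2,z_3]$ within a fixed distance of its two ends. On the rest of the side it increases by $C^1$ convergence, since $\partial_\tau u>0$ on $(z_2,z_3)$. So $u_j$ is good for all large $j$.

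Thus being good is both an open and a closed condition. For fixed $T$, the normalized second eigenfunctions modulo sign form a projective space, which is connected. Hence either all of them are good or none is. By Lemma \ref{compact}, the triangles of each of these two kinds form an open set. The space of triangles is connected, and non-acute triangles are of the first kind by Lemma \ref{obtuse}.
\end{proof}

\section{Eigenvalue inequalities}\label{S5}

\begin{lma}\label{green}
Let $D$ be a triangle, $e$ a side of $D$, and $z$ the opposite vertex. Let $\psi\in H^2(D)\cap C^1(\overline D)$ be a solution which vanishes on $e$. Suppose that on $\partial D\setminus e$ the derivative $\partial_\nu\psi$ is nonnegative and not identically zero. Then $\lambda(D,e)\ne\mu$. Moreover, $\lambda(D,e)>\mu$ if and only if $\psi\ge0$, and in that case $\psi(z)>0$.
\end{lma}

\begin{proof}
The first mixed eigenfunction $\varphi$ may be taken positive in $D$ and on the two open Neumann sides. Green's formula gives
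\[
\big(\lambda(D,e)-\mu\big)\int_D\varphi\psi=\int_{\partial D\setminus e}\varphi\,\partial_\nu\psi>0.
\]
So $\lambda(D,e)\ne\mu$, and $\lambda(D,e)>\mu$ if $\psi\ge0$. Conversely, let $\lambda(D,e)>\mu$. The function $\psi_-=\min(\psi,0)$ has $q_D(\psi_-)=\int_{\partial D}\psi_-\partial_\nu\psi\le0$, so it vanishes, and $\psi>0$ in $D$. Integrating $\Delta\psi\le0$ over small sectors at $z$, and using $\partial_\nu\psi\ge0$, shows that the mean of $\psi$ over the arc of radius $r$ is nonincreasing in $r$. These means are positive and tend to $\psi(z)$ as $r\to0$.
\end{proof}

Let the bisector of the angle at $z_1$ meet $[z_2,z_3]$ at $z_4$, and put $T_-=\triangle z_1z_2z_4$. The second half of the next proof transplants a trial function by an affine map, a device used for Neumann eigenvalues of triangles in \cite{LS09}.

\begin{lma}\label{half}
If $\alpha_2$ and $\alpha_3$ are acute and $\ell_3<\ell_2$, then $\lambda(T_-,[z_1,z_2])>\mu$.
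\end{lma}

\begin{proof}
The perpendicular from $z_4$ to $[z_1,z_2]$ has its foot $F$ in $(z_1,z_2)$. It cuts $T_-$ into the right triangles $D_1=\triangle z_1Fz_4$ and $D_2=\triangle z_2Fz_4$; see Figure \ref{fig}. It suffices to show, for $i=1,2$, that $q_{D_i}(\varphi)>0$ for every nonzero $\varphi\in H^1(D_i)$ vanishing on $[z_i,F]$.

\textbf{Part 1}. \emph{The triangle $D_2$.} Every ray from $z_4$ leaves $D_2$ through $[z_2,F]$, at a distance at most $|z_4-z_2|<\ell_1/2$. If $f(R)=0$, then
\[
\int_0^R(f')^2\,r\,dr\ge(j_0/R)^2\int_0^Rf^2\,r\,dr.
\]
Applying this on each ray shows that the Rayleigh quotient of $\varphi$ exceeds $4j_0^2/\ell_1^2$. This is at least $\mu$ by \eqref{cheng}.

\textbf{Part 2}. \emph{The triangle $D_1$.} Put $L=|F-z_1|$ and $H=|F-z_4|$. Odd reflection in $[z_1,F]$ extends $\varphi$ to the isosceles triangle
\[
S=\{(s,t):0<s<L,\ |t|<Hs/L\},
\]
as an odd function of $t$. Let $x\mapsto(s(x),t(x))$ be the affine map of $T$ onto $S$ which sends $z_1,z_2,z_3$ to $(0,0),(L,-H),(L,H)$. The function $\varphi(s(x),t(x))$ has mean zero on $T$. Also $\int_S\varphi_s\varphi_t=0$ by parity. Therefore
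\[
\mu\int_S\varphi^2\le|\nabla s|^2\int_S\varphi_s^2+|\nabla t|^2\int_S\varphi_t^2,
\]
and it remains to check that $|\nabla s|<1$ and $|\nabla t|<1$.

Let $h$ and $m$ be the lengths of the altitude and the median of $T$ from $z_1$. The altitude lies inside the angle at $z_1$, so it makes an angle less than $\alpha_1/2$ with the bisector. Hence $h>|z_4-z_1|\cos(\alpha_1/2)=L$, and $|\nabla s|=L/h<1$.

The function $t$ vanishes on the line of the median, and $z_3$ is at distance $|T|/m$ from that line. The point $z_4$ is at distance $H$ from the lines of both sides at $z_1$, so $2|T|=(\ell_2+\ell_3)H$. By the triangle inequality,
\[
|\nabla t|=\frac{Hm}{|T|}=\frac{2m}{\ell_2+\ell_3}<1.\qedhere
\]
\end{proof}

\section{The nodal line}\label{S6}

\subsection{Vanishing at a vertex}

\begin{thm}\label{zero}
If a second Neumann eigenfunction vanishes at a vertex, then the two sides at that vertex have equal length.
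\end{thm}

\begin{proof}
By Theorem \ref{all}, alternative (I) of Theorem \ref{structure} holds and the vertex is $z_1$. So $\alpha_2,\alpha_3$ are acute, and $u$ increases along the sides from $z_2$ to $z_1$, from $z_1$ to $z_3$, and from $z_2$ to $z_3$. Suppose that $\ell_2\ne\ell_3$. Exchanging $z_2$ with $z_3$ and $u$ with $-u$ if necessary, we may assume $\ell_3<\ell_2$. Let $\sigma$ be the reflection in the bisector at $z_1$. Then $z_5=\sigma z_2$ lies in $(z_1,z_3)$, and $\sigma T_-\subset T$.

\textbf{Step 1}. \emph{We have $\partial_\nu(u\circ\sigma)>0$ on $(z_2,z_4)$.} The function $R_{z_4}u$ vanishes on $[z_2,z_3]$ and is negative on the other two open sides. Hence it is negative in $T$. On $(z_4,z_5)$ the outer normal of $\sigma T_-$ points clockwise about $z_4$, and the claim follows.

\textbf{Step 2}. \emph{We have}
\begin{equation}\label{two}
\lambda(T_-,[z_1,z_2])>\mu\quad\text{and}\quad\lambda(T_-,[z_1,z_4])>\mu.
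\end{equation}
The first inequality is Lemma \ref{half}. On $\partial T$, the gradient of $u$ is a nonnegative multiple of $-\ba$, $\bb$ or $\ell_2\bb-\ell_3\ba$. Each of these has positive inner product with $\bb-\ba$, so $\partial_{\bb-\ba}u>0$ in $T$ by the maximum principle. For $x\in T_-$, the vector $\sigma x-x$ is a positive multiple of $\bb-\ba$. Hence $\psi=u\circ\sigma-u$ is positive in $T_-$. It vanishes on $[z_1,z_4]$, and its normal derivative is zero on $(z_1,z_2)$ and positive on $(z_2,z_4)$. Lemma \ref{green} gives the second inequality.

\textbf{Step 3}. \emph{The contradiction.} The solution $w=u+u\circ\sigma$ in $T_-$ has $\partial_\nu w=0$ on $(z_1,z_2)\cup(z_1,z_4)$ and $\partial_\nu w>0$ on $(z_2,z_4)$. In particular $w\not\equiv0$. Its expansion at $z_1$ is twice the sum of the terms of \eqref{bessel} with even $n$, and $c_0=0$. So its leading term has $n\ge2$ and takes both signs for $0<\theta<\alpha_1/2$. Hence there are components $G_+$ of $\{w>0\}$ and $G_-$ of $\{w<0\}$ in $T_-$, both having $z_1$ in their closure. By Green's formula, $w_\pm=\one_{G_\pm}w$ satisfies
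\[
q_{T_-}(w_\pm)=\int_{[z_2,z_4]}w_\pm\,\partial_\nu w.
\]
Thus $q_{T_-}(w_-)\le0$. By \eqref{two}, $w_-$ is nonzero at a point of $(z_1,z_2)$ and at a point of $(z_1,z_4)$. Join these points by a simple arc $\gamma_-$ through $G_-$. This arc separates $z_1$ from $[z_2,z_4]$.

The connected set $G_+$ misses $\gamma_-$ and accumulates at $z_1$, so it lies on the $z_1$ side of $\gamma_-$. Hence $w_+=0$ on $[z_2,z_4]$, and $q_{T_-}(w_+)=0$. By \eqref{two} again, there is such an arc $\gamma_+$ through $G_+$, and $G_-$ lies on the $z_1$ side of $\gamma_+$. So each of the two disjoint arcs meets $(z_1,z_2)$ closer to $z_1$ than the other does, which is absurd.
\end{proof}

\begin{cor}\label{simple}
If $T$ is not equilateral, then $\mu$ is simple.
\end{cor}

\begin{proof}
Some vertex has two unequal sides. By Theorem \ref{zero}, evaluation at that vertex is injective on the eigenspace.
\end{proof}

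In particular, if $T$ is isosceles and not equilateral, then $u$ is even or odd about its axis.

\subsection{The signs at the vertices}

Identify $\R^2$ with $\mathbb C$, and from now on fix $z_1=0$ and $z_2=1$. The side $[z_1,z_2]$ is strictly the shortest when $z_3$ lies in the connected set
\[
\mathcal T=\{z:\operatorname{Im}z>0,\ |z|>1,\ |z-1|>1\}.
\]
Up to similarity, $\mathcal T$ contains every triangle that is neither equilateral nor superequilateral.

When $\operatorname{Re}z_3\le1/2$, let $D$ be the right triangle $T\cap\{x_1>1/2\}$, and let $e$ be its vertical side. The horizontal chords of $D$ start on $e$ and have length at most $1/2$, so $\lambda(D,e)\ge\pi^2$. Since $j_0<\pi$, the bound \eqref{cheng} gives
\begin{equation}\label{thin}
\lambda(D,e)>\mu\quad\text{whenever }\diam T\ge2.
\end{equation}

\begin{prop}\label{signs}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $z_3\in\mathcal T$. Then, up to sign, $u(z_1)<0$, $u(z_2)<0$ and $u(z_3)>0$. The nodal line is an arc from $(z_1,z_3)$ to $(z_2,z_3)$, and $\partial_{\bn}u>0$ in $T$. Alternative {\rm(II)} holds with the present labels if $T$ is acute, and alternative {\rm(I)} holds otherwise.
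\item Let $T$ be superequilateral with apex $z_1$. Then $u(z_1)=0$, $u$ is odd, and alternative {\rm(I)} holds with the present labels.
\end{enumerate}
\end{prop}

\begin{proof}
For normalized $u$, the product $u(z_1)u(z_2)$ is a continuous function on the non-equilateral triangles, by Lemma \ref{compact} and Corollary \ref{simple}. By Theorem \ref{zero} it has no zero on $\mathcal T$. For $z_3=1/2+2i$, an odd $u$ would give $\lambda(D,e)\le\mu$, contrary to \eqref{thin}. So there $u$ is even and the product is positive. It is therefore positive throughout $\mathcal T$.

(i) Take $u(z_1)$ and $u(z_2)$ negative. The maximum of $u$ is positive and is attained at a vertex, hence at $z_3$. If $T$ is acute, alternative (I) is impossible because $u$ vanishes at no vertex. So (II) holds, and the critical point lies on the side where $u$ has the same sign at both ends, which is $[z_1,z_2]$. If $T$ is not acute, (I) holds. In both cases $z_3$ is the vertex so labeled in Theorem \ref{structure}. Thus $\partial_{\bn}u>0$ in $T$, and $u$ increases strictly towards $z_3$ along the two longer sides.

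Next, $u<0$ on $[z_1,z_2]$. Otherwise $u(x)\ge0$ for some $x\in(z_1,z_2)$, and $u>0$ on the open vertical chord of $T$ above $x$. This chord separates $z_1$ from $z_2$, contradicting Courant's theorem. So $u$ has exactly two zeros on $\partial T$, one inside each of the longer sides. There $\nabla u$ is nonzero and tangent, and $\nabla u\ne0$ in $T$. Hence the nodal set is a compact one-dimensional manifold whose boundary consists of these two points. It contains no closed curve because $\partial_{\bn}u>0$, so it is a single arc.

(ii) Here $|z_3|=1<|z_3-1|$, so $z_3\in\overline{\mathcal T}$ and $u(z_1)u(z_2)\ge0$. By symmetry, $u(z_1)u(z_3)\ge0$ as well. Since $u$ takes both signs at the vertices, $u(z_1)=0$. So (I) holds, with $z_1$ carrying the middle value. As $u(z_2)u(z_3)<0$, the function $u$ is odd.
\end{proof}

\section{The location of the global extrema}\label{S7}

\begin{prop}\label{order}
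Let $z_3\in\mathcal T$ with $\operatorname{Re}z_3<1/2$, and let $u$ have the sign chosen in Proposition \ref{signs}{\rm(i)}. Then $u(z_2)<u(z_1)$.
\end{prop}

\begin{proof}
Now let $\sigma$ be the reflection in the line $x_1=1/2$, and let $I$ be the point where this line meets $(z_2,z_3)$. Then $\sigma D\subset T$. The solution $\psi=u\circ\sigma-u$ in $D$ vanishes on $e$, and has zero normal derivative on the horizontal side. The reflection maps $(z_2,I)$ to $(z_1,I)\subset T$, where the outer normal of $\sigma D$ points counterclockwise about $z_1$. Since $u$ increases from $z_2$ to $z_3$, \eqref{rot} gives $\partial_\nu\psi>0$ on $(z_2,I)$.

By Lemma \ref{green}, the continuous function $\lambda(D,e)-\mu$ of $z_3$ has no zero on the connected set $\mathcal T\cap\{\operatorname{Re}z<1/2\}$. By \eqref{thin} it is positive somewhere, hence everywhere. Lemma \ref{green} now gives $u(z_1)-u(z_2)=\psi(z_2)>0$.
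\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (6) is Corollary \ref{simple}. Parts (1), (2), (3) and (5) follow from Proposition \ref{signs} and Theorem \ref{structure}; in the superequilateral case, (5) holds for both shortest sides by symmetry.

For (4), recall that the global extrema are attained only at vertices. If $T$ is scalene, we may take $z_3$ as in Proposition \ref{order}. Then $[z_2,z_3]$ is the longest side and $u(z_2)<u(z_1)<0<u(z_3)$. If $T$ is superequilateral with apex $z_1$, then $[z_2,z_3]$ is again the longest side and, up to sign, $u(z_2)<0=u(z_1)<u(z_3)$. If $T$ is subequilateral with apex $z_3$, then $u(z_3)\ne0$ forces $u$ to be even. So, up to sign, $u(z_1)=u(z_2)<0<u(z_3)$, and the extrema are the three endpoints of the two longest sides.
\end{proof}

\end{document}
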